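\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\nov}[1]{(\!({#1})\!)}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\FP}{\mathrm{FP}_{\infty}}
\newcommand{\hY}{\widehat{Y}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Finite domination without a strong grading]{Finite domination and Novikov homology without a strong grading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Novikov homology criterion for finite domination from strongly $\bZ$-graded rings to all $\bZ$-graded rings $R$ such that $R_0$ is of type $\FP$ over the non-negative and the non-positive part of~$R$. This class contains every right Noetherian graded ring. The Novikov rings are replaced by Laurent series with coefficients in two explicit graded modules. The criterion detects finite type over $R_0$ in any range of chain levels, and it detects finite domination when $R$ is projective over~$R_0$. For non-negatively graded rings the hypothesis is necessary for the existence of any such level-by-level criterion.
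\end{abstract}

\maketitle

\section{Finite domination over $\bZ$-graded rings}

\subsection*{Finite domination and Novikov homology}

Fix a ring $L$ with a subring~$K$. A bounded complex of right $L$-modules is called \emph{$K$-finitely dominated} if its identity map factors, up to $K$-linear homotopy, through a bounded complex of finitely generated free $K$-modules. For $L=K[t,t^{-1}]$, \textsc{Ranicki} \cite[Theorem~2]{Ran95} showed that two rings of Laurent series detect this property. His theorem has a graded version. For a $\bZ$-graded ring $R=\bigoplus_n R_n$ and a graded left $R$-module $Y$, form the left $R$-modules
\[
 Y\nov{t^{-1}}=\prod_{n\le0}Y_n\oplus\bigoplus_{n>0}Y_n
 \qquad\text{and}\qquad
 Y\nov{t}=\bigoplus_{n<0}Y_n\oplus\prod_{n\ge0}Y_n .
\]
The grading of $R$ is \emph{strong} if $R_kR_\ell=R_{k+\ell}$ for all $k$ and~$\ell$.

\begin{theorem}[\textsc{H\"uttemann} and \textsc{Steers} {\cite[Theorem~1.3]{HS17}}]\label{thm:HS}
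Over a strongly $\bZ$-graded ring $R$, a bounded complex $C$ of finitely generated free modules is $R_0$-finitely dominated precisely when $C\otimes_R R\nov{t^{-1}}$ and $C\otimes_R R\nov{t}$ are acyclic.
\end{theorem}

For twisted Laurent polynomial rings this is due to \textsc{Hillman} and \textsc{Kochloukova} \cite{HK07}, who also treat finiteness in a range of chain levels; see \cite{Fis25} for a recent account. There are versions in several variables \cite{Sch06,HQ14}, for strongly $\bZ^2$-graded rings \cite{HS22}, and for the non-negative part of a strongly $\bZ$-graded ring \cite[Theorem~8.1]{Hut18}. All of them rest on a strong grading.

Without it Theorem~\ref{thm:HS} is false. If $R=k[x]$ with $k$ a field and $\deg x=1$, then $R\nov{t^{-1}}=R$, so the finitely dominated complex $x\colon R\to R$ fails the test. We shall see that the criterion can be restored for a large class of rings by changing the coefficients of the Laurent series.

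Write $R[t]=R_{\ge0}$ and $R[t^{-1}]=R_{\le0}$ for the sums of the indicated components; $R_0$ is a quotient of both rings. A module is \emph{of type $\FP$} if it has a resolution by finitely generated free modules.

\begin{definition}
The $\bZ$-graded ring $R$ is \emph{tame} if $R_0$ is of type $\FP$ both as a right $R[t]$-module and as a right $R[t^{-1}]$-module.
\end{definition}

\begin{definition}\label{def:end}
A \emph{positive end module} is a graded left $R$-module $Y^+$ such that
\begin{enumerate}
\item $Y^+$ is flat over $R[t]$, and
\item a graded right ideal $J$ of $R[t]$ satisfies $JY^+=Y^+$ if and only if $J\supseteq R_{\ge n}$ for some~$n$.
\end{enumerate}
A \emph{negative end module} $Y^-$ is defined in the same way, with $R[t^{-1}]$ and $R_{\le -n}$ in place of $R[t]$ and $R_{\ge n}$.
\end{definition}

Every right Noetherian graded ring is tame. So is every strongly graded ring, and then one can take $Y^+=Y^-=R$. Every tame ring has end modules, given by explicit direct limits of free modules. These facts are proved in Propositions~\ref{prop:exist}, \ref{prop:noeth} and~\ref{prop:sat}.

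Our chain complexes are concentrated in non-negative levels. A complex has \emph{finite $m$-type} over a ring $K$ if it receives a quasi-isomorphism from a complex of free $K$-modules which are finitely generated in levels $\le m$. It has \emph{finite type} if this holds for every~$m$. Here is the main result.

\begin{theorem}\label{thm:main}
Let $R$ be a tame $\bZ$-graded ring with end modules $Y^+$ and~$Y^-$, and let $C$ be a complex of finitely generated free $R$-modules. Consider the complexes
\begin{equation}\label{eq:nov}
 C\otimes_R Y^+\nov{t^{-1}}\qquad\text{and}\qquad C\otimes_R Y^-\nov{t}.
\end{equation}
\begin{enumerate}
\item[(a)] For each $m\ge0$, the complex $C$ has finite $m$-type over $R_0$ if and only if both complexes \eqref{eq:nov} have trivial homology in levels~$\le m$.
\item[(b)] Suppose that $C$ is bounded and that $R$ is projective as a right $R_0$-module. Then $C$ is $R_0$-finitely dominated if and only if both complexes \eqref{eq:nov} are acyclic.
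\end{enumerate}
\end{theorem}

The components of a strongly graded ring are finitely generated projective \cite[\S1]{HS17}, so (b) contains Theorem~\ref{thm:HS}. Projectivity serves only to pass from finite type to finite domination. It cannot be omitted: for $R=(\bZ/4)[\epsilon]/(\epsilon^2,2\epsilon)$ with $\deg\epsilon=1$ we have $Y^\pm=0$, but the module $R$ is not $R_0$-finitely dominated.

Together with Proposition~\ref{prop:sat}, the theorem also enlarges the scope of the original \textsc{Novikov} rings.

\begin{corollary}
Theorem~\ref{thm:HS} holds for every $\bZ$-graded ring $R$ with $R_{>0}R=R=R_{<0}R$ whose components are finitely generated projective right $R_0$-modules.
\end{corollary}

An example that is not strongly graded is $k[x,x^{-1},y]$ with $\deg x=2$ and $\deg y=1$.

For an example in which the original rings fail, suppose that $R[t]=R_0[x;\sigma]$ and $R[t^{-1}]=R_0[y;\sigma^{-1}]$ are polynomial rings twisted by an automorphism, with $\deg x=1$ and $\deg y=-1$. This covers the generalised \textsc{Weyl} algebras over an arbitrary ring~$R_0$. Such a ring is tame, and the twisted Laurent polynomial rings in $x$ and in $y$ are end modules. For $r\in R_0$ consider the complex
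\[
 R\xrightarrow{\ x+r+y\ }R .
\]
As $x$ acts bijectively on $Y^+$ and $y$ acts bijectively on $Y^-$, geometric series show that both complexes \eqref{eq:nov} are acyclic. Hence the complex is $R_0$-finitely dominated. But for the \textsc{Weyl} algebra $k\langle x,y\rangle/(yx-xy-1)$, a comparison of extreme terms shows that $x+r+y$ has a right inverse in neither $R\nov{t}$ nor $R\nov{t^{-1}}$.

One would like to dispense with tameness too. Our second result shows that this is impossible, and that in two broad situations tameness is exactly the right condition.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(a)] A non-negatively graded ring $R$ is tame if and only if there is a family $\mathcal N$ of left $R$-modules with the following property. For every $m$, a complex $C$ of free $R$-modules, finitely generated in levels $\le m$, has finite $m$-type over $R_0$ exactly when $H_j(C\otimes_RN)=0$ for all $j\le m$ and $N\in\mathcal N$.
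\item[(b)] Let $R$ be a commutative $\bZ$-graded ring, projective over $R_0$, such that the ideals $R_{>0}\subseteq R[t]$ and $R_{<0}\subseteq R[t^{-1}]$ are finitely generated. Choose end modules $Y^\pm$. The equivalence in Theorem~\ref{thm:main}(b) holds for all bounded complexes of finitely generated free $R$-modules if and only if $R$ is tame.
\end{enumerate}
\end{theorem}

We do not claim that tameness is necessary for every individual ring outside these two situations.

\subsection*{Structure of the paper}

The rest of \S1 concerns tame rings and end modules. The ``if'' part of Theorem~\ref{thm:main} is proved in \S2, the ``only if'' part in \S3, and Theorem~\ref{thm:sharp} in~\S4.

We begin by cutting $C$ into a positive and a negative half, in the spirit of the sheaves used in \cite[\S2]{HS17}. After that, the algebraic tori of \cite{HS17} are not available, and we work with complexes of leading terms instead. Both finite type and the vanishing of Novikov homology turn out to be equivalent to one condition on leading terms (Corollary~\ref{cor:half}).

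Several ideas are borrowed. Adjoining generators to account for leading terms is the completion step in the theory of \textsc{Gr\"obner} bases. For modules over Noetherian filtered rings, the detection of an associated graded module by completed localisations is familiar from algebraic microlocalisation \cite{LvO96}; we have to manage without any chain condition. The use of a filtration to recognise finite type follows \textsc{Brown} \cite{Bro87}. A related construction for smooth dg categories over a field, which we do not use, is \textsc{Efimov}'s punctured neighbourhood of infinity~\cite{Efi17}.

\subsection*{Complexes of finite type}

Rings are unital, and modules are right modules unless we say otherwise. The word ``level'' refers to chain complexes and the word ``degree'' to the grading. We abbreviate
\[
 K=R_0,\qquad A=R[t],\qquad A_+=R_{>0}.
\]
Everything we prove about $A$ applies to $R[t^{-1}]$ after reversing the grading.

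Finite $m$-type is also known as $(-m)$-pseudo-coherence. We use the following standard properties \cite[Expos\'e~I, \S2]{SGA6}, valid over any ring.

\begin{lemma}\label{lem:type}
\leavevmode
\begin{enumerate}
\item Let $0\to X'\to X\to X''\to0$ be exact. If $X'$ has finite $m$-type, then $X$ has finite $m$-type if and only if $X''$ has. If $X$ has finite $m$-type and $X''$ has finite $(m+1)$-type, then $X'$ has finite $m$-type.
\item A direct sum of two complexes has finite $m$-type if and only if both summands have.
\item If $X$ has finite $m$-type and $H_j(X)=0$ for $j<m$, then $H_m(X)$ is finitely generated.
\item If $X_j$ is of type $\FP$ for $j\le m$, then $X$ has finite $m$-type.
\item If two terms of a short exact sequence of modules are of type $\FP$, so is the third. A module with a resolution by modules of type $\FP$ is of type $\FP$.\qed
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:fd}
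A bounded complex $C$ of projective $K$-modules is $K$-finitely dominated if and only if it has finite type.
\end{lemma}

\begin{proof}
A finitely dominated complex is homotopy equivalent to a bounded complex of finitely generated projective modules \cite[Proposition~3.2]{Ran85}, so has finite type. Conversely, let $C$ vanish above level $m$, and let $X\to C$ exhibit finite $m$-type. This map is a homotopy equivalence. Any homotopy inverse takes values in the subcomplex of $X$ formed by the levels $\le m$, which therefore dominates~$C$.
\end{proof}

Thus part (b) of Theorem~\ref{thm:main} follows from part~(a).

\subsection*{End modules}

\begin{proposition}\label{prop:exist}
A graded left $A$-module satisfying conditions \textup{(1)} and \textup{(2)} of Definition~\ref{def:end} extends to a graded $R$-module, and so is a positive end module. Such a module exists whenever $A_+$ is a finitely generated right ideal of $A$, in particular if $R$ is tame.
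\end{proposition}

\begin{proof}
Let $Y$ satisfy (1) and (2). Call a graded $A$-module \emph{torsion} if each of its elements is annihilated by some $A_{\ge n}$. A torsion module $M$ is a quotient of a sum of shifts of modules $A/A_{\ge n}$, so $M\otimes_AY=0$. This applies to $R/A$. By flatness, $Y\to R\otimes_AY$ is then an isomorphism, which proves the first claim.

Now let $a_1,\dots,a_r$ be homogeneous generators of $A_+$, of positive degrees at most~$e$. For a word $w=i_1\cdots i_n$ in the indices put $a_w=a_{i_1}\cdots a_{i_n}$. Let $Y(n)$ be the free left $A$-module with a basis element $\varepsilon_w$ of degree $-\sum_k\deg a_{i_k}$ for each word of length $n$. Let $Y$ be the direct limit of the graded maps
\[
 Y(n)\to Y(n+1),\qquad \varepsilon_w\mapsto\sum_{i=1}^r a_i\varepsilon_{wi}.
\]
It is flat. For a right module $M$, the transition maps send $x\otimes\varepsilon_w$ to $\sum_v xa_v\otimes\varepsilon_{wv}$, where $v$ ranges over the words of a given length. Hence $M\otimes_AY=0$ if and only if each $x\in M$ is annihilated by all sufficiently long products~$a_v$.

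This holds for $M=A/J$ if $J\supseteq A_{\ge n}$. Conversely, if it holds for $A/J$, then $J$ contains all $a_v$ of some length $n\ge1$. Applying the equality $A_k=\sum_i a_iA_{k-\deg a_i}$ for $k>0$ repeatedly gives $A_{\ge ne}\subseteq J$.
\end{proof}

Smaller end modules are often at hand. If $R$ is commutative, $\bigoplus_iR[a_i^{-1}]=\bigoplus_iA[a_i^{-1}]$ is a positive end module, since a graded ideal contains some $A_{\ge n}$ exactly when it contains a power of each~$a_i$. In this case Theorem~\ref{thm:main} is a criterion in terms of finitely many rings of Laurent series.

From now on we write $Y=Y^+$ and $\hY=Y\nov{t^{-1}}$.

\begin{lemma}\label{lem:Y}
\leavevmode
\begin{enumerate}
\item A finitely generated graded $A$-module $M$ with $M\otimes_AY=0$ vanishes in large degrees.
\item Let $P$ be a complex of finitely generated graded free $A$-modules, with differentials of degree $0$ and torsion homology. Then $P\otimes_A\hY$ is acyclic.
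\end{enumerate}
\end{lemma}

\begin{proof}
(1) By flatness $xA\otimes_AY=0$ for each homogeneous generator $x$ of~$M$. So the annihilator of $x$ contains some $A_{\ge n}$.

(2) The graded complex $P\otimes_AY$ has homology $H_*(P)\otimes_AY=0$. As each $P_j$ is finitely generated, $P\otimes_A\hY$ is the direct sum of the product of the parts of $P\otimes_AY$ of degree $\le0$ and the sum of the parts of degree $>0$. All these parts are acyclic.
\end{proof}

\subsection*{Tame rings}

\begin{lemma}\label{lem:tails}
If $R$ is tame, then each $R_n$ is of type $\FP$ over $K$, and each $A_{\ge n}$ is of type $\FP$ over~$A$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:type}(5), a graded $A$-module of type $\FP$ can be resolved by finitely generated graded free modules. For $A_+$ these may be generated in positive degrees. For $n>0$, the part of degree $n$ of this resolution resolves $R_n$ by finite sums of modules $R_k$ with $0\le k<n$. By induction $R_n$ is of type $\FP$ over~$K$, and negative $n$ are treated in the same way.

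Since $K$ is of type $\FP$ over $A$, so is each $R_k$, regarded as a module via $A\to K$. These modules are the factors of a finite filtration of $A/A_{\ge n}$, and the second claim follows.
\end{proof}

\begin{proposition}\label{prop:noeth}
Every right Noetherian $\bZ$-graded ring is tame.
\end{proposition}

\begin{proof}
We recall the well-known argument that graded right ideals $J$ of $A$ are finitely generated. Every $K$-submodule $U\subseteq R_n$ is finitely generated, because $UR$ is and $U=UR\cap R_n$. Choose finitely many homogeneous elements of $J$ generating $JR$, say of degrees $\le e$. The right ideal of $A$ which they generate contains $J_n$ for $n\ge e$, and the remaining components of $J$ are finitely generated over~$K$. It follows that graded submodules of finitely generated graded free $A$-modules are finitely generated, so $K$ is of type $\FP$.
\end{proof}

\begin{proposition}\label{prop:sat}
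The ring $R$ is itself a positive end module if and only if $R_{>0}R=R$. If $R_{>0}R=R=R_{<0}R$ and all $R_n$ are of type $\FP$ over $K$, then $R$ is tame.
\end{proposition}

\begin{proof}
The condition $R_{>0}R=R$ is necessary by Definition~\ref{def:end}(2). If it holds, we can write $1=\sum_ju_jv_j$ with homogeneous elements satisfying $\deg u_j=-\deg v_j>0$. Inserting this expression repeatedly between $u_j$ and $v_j$ makes all $\deg u_j$ as large as we wish. In particular $A_{\ge n}R=R$. Conversely, if $1=\sum x_ir_i$ with $x_i\in J$, then $R_n\subseteq\sum x_ir_iR_n\subseteq J$ for large~$n$.

For flatness, let $I$ be any right ideal of $A$, and suppose that $\sum x_i\otimes r_i\in I\otimes_AR$ satisfies $\sum x_ir_i=0$. Arrange that all $r_iu_j$ lie in $A$. Then $\sum_i x_i\otimes r_i=\sum_j(\sum_ix_ir_iu_j)\otimes v_j=0$. This proves the first claim.

For the second, consider graded $A$-modules $M$ which vanish in small degrees, have components of type $\FP$ over $K$, and for which $M\to M\otimes_AR$ is bijective in large degrees. This class contains $K$ and the finitely generated graded free modules. By flatness it is closed under kernels of surjections. So it suffices to show that its members are finitely generated. Write $1=\sum v'_ju'_j$ with $\deg u'_j=-\deg v'_j>0$. For $x\in M$ of large degree the elements $xv'_j\in M\otimes_AR$ come from $M$, and $x=\sum(xv'_j)u'_j$. Thus finitely many components generate $M$, and each is finitely generated over~$K$.
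\end{proof}

\section{Trivial Novikov homology implies finite domination}

In this section and the next, $R$ is tame.

\subsection*{Cutting a complex in two}

\begin{lemma}\label{lem:cut}
Let $C$ be a complex of finitely generated free $R$-modules, and let $m\ge0$. There are complexes $X^\pm$ of free $R[t^{\pm1}]$-modules, finitely generated in levels $\le m$, such that
\begin{enumerate}
\item $C$ has finite $m$-type over $K$ if and only if both $X^+$ and $X^-$ have;
\item $X^\pm\otimes_{R[t^{\pm1}]}Y^\pm\nov{t^{\mp1}}$ is quasi-isomorphic to $C\otimes_RY^\pm\nov{t^{\mp1}}$.
\end{enumerate}
Here $R[t^{\pm1}]$ means $R[t]$ or $R[t^{-1}]$ according to the sign.
\end{lemma}

\begin{proof}
Choose bases of the $C_j$. Working upwards from level $0$, choose for each basis element $b$ an integer $n_b\ge1$ so large that
\[
 D^+=\bigoplus_b bR_{\ge n_b}\qquad\text{and}\qquad D^-=\bigoplus_b bR_{\le -n_b}
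\]
are subcomplexes of~$C$. The chain modules of $C/(D^+\oplus D^-)$ are finite sums of components of $R$. So this complex has finite type over $K$ by Lemma~\ref{lem:tails}. By Lemma~\ref{lem:type}, $C$ has finite $m$-type over $K$ if and only if $D^+$ and $D^-$ have.

The chain modules of $D^+$ are of type $\FP$ over $A$, so there is a quasi-isomorphism $X^+\to D^+$ with $X^+$ of the required form. Choose $X^-$ likewise. Then (1) holds.

Applying Lemma~\ref{lem:Y}(2) to a resolution of $A/A_{\ge n}$ shows that all the groups $\Tor^A_j(A/A_{\ge n},\hY)$ vanish. Hence $A_{\ge n}\otimes_A\hY\to\hY$ is bijective and $\Tor^A_j(A_{\ge n},\hY)=0$ for $j>0$. So the first of the maps
\[
 X^+\otimes_A\hY\to D^+\otimes_A\hY\to C\otimes_R\hY
\]
is a quasi-isomorphism and the second is an isomorphism. The negative half is symmetric.
\end{proof}

\subsection*{Complexes of leading terms}

A \emph{weighted complex} is a complex $X$ of based free $A$-modules with an integer $w(b)$ for each basis element $b$, such that the $K$-modules
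\[
 F_pX=\bigoplus_b bA_{\le p-w(b)}
\]
form subcomplexes. Any complex of free $A$-modules can be weighted, by choosing sufficiently large weights one level at a time. The \emph{leading complex} $\gr X=\bigoplus_pF_pX/F_{p-1}X$ consists of graded free $A$-modules, with $b$ in degree~$w(b)$.

\begin{definition}
A weighted complex $X$ is \emph{$m$-regular} if $H_j(\gr X)$ vanishes in large degrees for each $j\le m$. For $m=-1$ this is no condition. An \emph{expansion} of $X$ is a weighted complex $X'\supseteq X$ obtained by adjoining finitely many basis elements, such that the inclusion is a homotopy equivalence.
\end{definition}

\begin{lemma}\label{lem:regtype}
An $m$-regular complex $X$ which is finitely generated in levels $\le m$ has finite $m$-type over~$K$.
\end{lemma}

\begin{proof}
For large $p$ the complex $X/F_pX$ has an exhaustive filtration whose factors have no homology in levels $\le m$. So it has no homology in these levels, and trivially has finite $m$-type. In levels $\le m$ the complex $F_pX$ consists of finite sums of components of~$R$. Apply Lemmas~\ref{lem:tails} and~\ref{lem:type}.
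\end{proof}

Fix a level $m$. Let $Z\subseteq\gr X_m$ be the module of $m$-cycles of $\gr X$. Let $B\subseteq Z$ be the graded submodule of leading terms of boundaries of~$X$; that is, $B_p$ is the image of
\begin{equation}\label{eq:B}
 dX_{m+1}\cap F_pX_m\longrightarrow F_pX_m/F_{p-1}X_m .
\end{equation}
It contains the boundaries of $\gr X$, but is larger in general.

\begin{lemma}\label{lem:expand}
Let $X$ be $(m-1)$-regular and finitely generated in levels $\le m$.
\begin{enumerate}
\item For all large $n$ the $A$-module $Z_{\ge n}$ is finitely generated.
\item If $Z/B$ vanishes in large degrees, then $X$ has an $m$-regular expansion.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For large $n$ the sequence
\[
 0\to Z_{\ge n}\to(\gr X_m)_{\ge n}\to\dots\to(\gr X_0)_{\ge n}\to0
\]
is exact. The terms $(\gr X_j)_{\ge n}$ are of type $\FP$ by Lemma~\ref{lem:tails}, hence so is $Z_{\ge n}$.

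(2) Take $n$ so large that $Z_{\ge n}=B_{\ge n}$ is finitely generated. Then there are finitely many $y_i\in X_{m+1}$ and integers $p_i$ such that $dy_i\in F_{p_i}X_m$ and the classes of the $dy_i$ in degree $p_i$ generate $Z_{\ge n}$. Adjoin basis elements $e_i$ in level $m+1$ and $e_i'$ in level $m+2$, with
\[
 de_i=dy_i,\qquad de'_i=e_i-y_i .
\]
Give $e_i$ the weight $p_i$, and give $e'_i$ any sufficiently large weight. The resulting weighted complex $X'$ is the direct sum of $X$ and the contractible complex spanned by the $e_i'$ and $e_i-y_i$. The homology of the leading complex is unchanged below level $m$, and $Z_{\ge n}$ consists of boundaries of $\gr X'$.
\end{proof}

\subsection*{Leading terms of Novikov chains}

For a weighted complex $X$ we filter $X\otimes_A\hY$ by the subcomplexes
\[
 F_p(X\otimes_A\hY)=\bigoplus_b\ b\otimes\prod_{k\le p-w(b)}Y_k .
\]
This filtration is exhaustive, and its associated graded complex is $\gr X\otimes_AY$. It is complete and separated in every level in which $X$ is finitely generated. We give the subcomplex $X\otimes_AY$ the induced filtration.

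\begin{lemma}\label{lem:approx}
Suppose that $X_j$ and $X_{j+1}$ are finitely generated and that $H_j(\gr X)$ vanishes in large degrees. Then $H_j\big(F_p(X\otimes_A\hY)\big)=0$ for all~$p$.
\end{lemma}

\begin{proof}
By flatness $H_j(\gr X\otimes_AY)=H_j(\gr X)\otimes_AY=0$. Given a $j$-cycle $\xi\in F_p$, we can therefore choose successively chains $\eta_q\in F_q$, for $q=p,p-1,\dots$, such that $\xi-d(\eta_p+\dots+\eta_q)\in F_{q-1}$. The series $\sum_q\eta_q$ converges, and its boundary is~$\xi$.
\end{proof}

The next lemma says that tensoring with $Y$ creates no unexpected leading terms.

\begin{lemma}\label{lem:lead}
Let $\eta\in X_{m+1}\otimes_AY$ satisfy $d\eta\in F_p$. Then the class of $d\eta$ in $(\gr X_m\otimes_AY)_p$ lies in $B\otimes_AY$.
\end{lemma}

\begin{proof}
For some $q\ge p$ we can write
\begin{equation}\label{eq:rep}
 d\eta=\sum_i x_i\otimes y_i\qquad\text{with}\quad x_i\in dX_{m+1}\cap F_{q-\deg y_i}X_m
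\end{equation}
and $y_i$ homogeneous. Let $\bar x_i\in B$ be the class of $x_i$ in degree $q-\deg y_i$. The class of $d\eta$ in degree $q$ is $\sum\bar x_i\otimes y_i$, so we are done if $q=p$.

If $q>p$, then $\sum\bar x_i\otimes y_i=0$ in $\gr X_m\otimes_AY$. The equational criterion for flatness \cite[Ch.~I, \S2.11]{Bou89} provides finitely many $y'_k\in Y$ and $a_{ik}\in A$ such that
\[
 y_i=\sum_ka_{ik}y'_k\qquad\text{and}\qquad\sum_i\bar x_ia_{ik}=0 .
\]
Passing to homogeneous components, we may assume that $y'_k$ is homogeneous and that $a_{ik}$ has degree $\deg y_i-\deg y'_k$. Then $x'_k=\sum_ix_ia_{ik}$ is a boundary lying in $F_{q-1-\deg y'_k}X_m$, and $d\eta=\sum_kx'_k\otimes y'_k$. This is an expression \eqref{eq:rep} with $q-1$ in place of~$q$. Repeat until $q=p$.
\end{proof}

\subsection*{From trivial Novikov homology to finite domination}

\begin{proposition}\label{prop:if}
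Let $X$ be a weighted complex, finitely generated in levels $\le m$. If $H_j(X\otimes_A\hY)=0$ for $j\le m$, then $X$ has an $m$-regular expansion.
\end{proposition}

\begin{proof}
Expansions preserve the hypotheses. By induction on $m$ we may thus assume that $X$ is $(m-1)$-regular. We claim that $(Z/B)\otimes_AY=0$.

By flatness $Z\otimes_AY$ is the module of $m$-cycles of $\gr X\otimes_AY$. Let $\zeta$ be an element of it of degree $p$, and represent $\zeta$ by $\xi_0\in F_p(X_m\otimes_A\hY)$. Then $d\xi_0$ is a cycle in $F_{p-1}$. By Lemma~\ref{lem:approx} it equals $d\xi_1$ for some $\xi_1\in F_{p-1}$; for $m=0$ take $\xi_1=0$. So $\xi_0-\xi_1$ is a cycle representing $\zeta$. By hypothesis it equals $d\eta'$ for some $\eta'\in X_{m+1}\otimes_A\hY$.

Truncating the finitely many series occurring in $\eta'$ gives $\eta\in X_{m+1}\otimes_AY$ with $\eta'-\eta\in F_{p-1}$. Then $d\eta$ lies in $F_p$ and still represents $\zeta$. Lemma~\ref{lem:lead} shows that $\zeta\in B\otimes_AY$, which proves the claim.

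By flatness $(Z/B)_{\ge n}\otimes_AY=0$ as well. For large $n$ the module $(Z/B)_{\ge n}$ is finitely generated by Lemma~\ref{lem:expand}(1), so it vanishes in large degrees by Lemma~\ref{lem:Y}(1). Now apply Lemma~\ref{lem:expand}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, ``if'' part]
Suppose that the complexes \eqref{eq:nov} have no homology in levels $\le m$. Take $X^\pm$ from Lemma~\ref{lem:cut} and choose weights. By Proposition~\ref{prop:if} and Lemma~\ref{lem:regtype}, $X^+$ has finite $m$-type over~$K$. Reversing the grading gives the same for $X^-$. Hence $C$ has finite $m$-type. For (b), apply Lemma~\ref{lem:fd}.
\end{proof}

\section{Finite domination implies trivial Novikov homology}

\subsection*{Regular models for complexes of finite type}

\begin{proposition}\label{prop:onlyif}
Let $X$ be a weighted complex, finitely generated in levels $\le m$. If $X$ has finite $m$-type over $K$, then $X$ has an $m$-regular expansion.
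\end{proposition}

\begin{proof}
Again we may assume by induction that $X$ is $(m-1)$-regular. Choose $n$ such that $\gr X$ has no homology in levels $<m$ and degrees $>n$. Then $X/F_nX$, and $F_pX/F_nX$ for $p\ge n$, have no homology in levels $<m$. In particular the maps
\begin{equation}\label{eq:onto}
 H_m(X/F_nX)\to H_m(X/F_pX)\qquad(p\ge n)
\end{equation}
are surjective.

Both $X$ and $F_nX$ have finite $m$-type over $K$. By Lemma~\ref{lem:type}(1) and~(3), the source of \eqref{eq:onto} is a finitely generated $K$-module. Each generator maps to zero for large $p$, as the filtration is exhaustive. Hence $H_m(X/F_pX)=0$ for all large~$p$.

For such $p$, represent a given element of $Z_{p+1}$ by $x\in F_{p+1}X_m$. Then $x$ is a cycle modulo $F_pX$, so $x\equiv dy$ modulo $F_pX$ for some~$y$. By \eqref{eq:B} the given element lies in $B_{p+1}$. Thus $Z/B$ vanishes in large degrees, and Lemma~\ref{lem:expand}(2) applies.
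\end{proof}

\subsection*{From finite domination to trivial Novikov homology}

\begin{corollary}\label{cor:half}
For a weighted complex $X$ which is finitely generated in levels $\le m$, the following are equivalent:
\begin{enumerate}
\item $X$ has finite $m$-type over $K$;
\item $X$ has an $m$-regular expansion;
\item $H_j(X\otimes_A\hY)=0$ for all $j\le m$.
\end{enumerate}
\end{corollary}

\begin{proof}
In view of Lemma~\ref{lem:regtype} and Propositions~\ref{prop:if} and~\ref{prop:onlyif}, it remains to prove (3) for an $m$-regular complex~$X$. For large $n$ the module $Z_{\ge n}$ is finitely generated and consists of boundaries of $\gr X$. So the levels $\le m$, together with finitely many basis elements in level $m+1$, span an $m$-regular subcomplex $X'$. By Lemma~\ref{lem:approx} and exhaustiveness, $H_j(X'\otimes_A\hY)=0$ for $j\le m$. In this range these groups map onto $H_j(X\otimes_A\hY)$.
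\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, ``only if'' part]
If $C$ has finite $m$-type over $K$, so have the complexes $X^\pm$ of Lemma~\ref{lem:cut}. Apply Corollary~\ref{cor:half} to $X^+$ and, with the grading reversed, to~$X^-$. By Lemma~\ref{lem:cut}(2) the complexes \eqref{eq:nov} have no homology in levels $\le m$. For (b), apply Lemma~\ref{lem:fd}.
\end{proof}

\section{The criterion implies tameness}

We no longer assume that $R$ is tame. We shall use the graded \textsc{Nakayama} lemma: a graded $A$-module $M$ which vanishes in small degrees is finitely generated if $M/MA_+$ is finitely generated over~$K$.

\subsection*{Non-negatively graded rings}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Here $R=A$. If $R$ is tame, the single module $\hY$ forms a suitable family by Corollary~\ref{cor:half}.

Conversely, let $\mathcal N$ be as in the statement. We construct a graded free resolution $P$ of $K$ with $P_0=A$ and all $P_j$ finitely generated. Suppose that $P$ is finitely generated in levels $\le m$. It is enough to prove that $M=dP_{m+1}$ is finitely generated.

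Let $N\in\mathcal N$. Since $P$ is quasi-isomorphic to $K$, it has finite type over $K$, whence $H_j(P\otimes_AN)=0$ for $j\le m$. In particular $K\otimes_AN=0$. The module $U=M/MA_+$ is a quotient of a sum of copies of $K$, so $U\otimes_AN=0$. Consequently $MA_+\otimes_AN\to M\otimes_AN$ is onto.

Let $C$ agree with $P$ in levels $\le m$, let $C_{m+1}$ be a free module mapping onto $MA_+\subseteq P_m$, and let $C$ be zero in higher levels. Then $C_{m+1}\otimes_AN$ and $P_{m+1}\otimes_AN$ have the same image in $P_m\otimes_AN$. Hence $H_j(C\otimes_AN)=0$ for $j\le m$ and all $N\in\mathcal N$, and $C$ has finite $m$-type over~$K$.

Divide $C$ by the $K$-subcomplex $K\subseteq A=C_0$. The quotient has finite $m$-type, has no homology below level $m$, and has homology $U$ in level~$m$. By Lemma~\ref{lem:type}(3), $U$ is finitely generated over $K$. So $M$ is finitely generated.
\end{proof}

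\subsection*{Commutative rings}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
End modules exist by Proposition~\ref{prop:exist}, and one implication is Theorem~\ref{thm:main}. Suppose that the criterion holds. Let $f=(f_1,\dots,f_r)$ be homogeneous generators of $R_{>0}\subseteq R[t]$, and let $g=(g_1,\dots,g_s)$ be homogeneous generators of $R_{<0}\subseteq R[t^{-1}]$. They generate $R$ as a $K$-algebra, and each $R_n$ is finitely generated projective. We grade \textsc{Koszul} complexes so that their differentials have degree $0$, and write $E^{(n)}$ for the part of degree $n$ of a graded complex~$E$.

Put $C=\Kos(f,g;R)$. It has a finite filtration whose factors are copies of $\Kos(f;R)$, one for each subset $I\subseteq\{1,\dots,s\}$, moved up by $|I|$ levels and down by $\sum_{i\in I}|\deg g_i|$ degrees. The homology of $\Kos(f;A)$ is annihilated by $A_+$, so
\[
 \Kos(f;R)\otimes_R\hY=\Kos(f;A)\otimes_A\hY
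\]
is acyclic by Lemma~\ref{lem:Y}(2). Hence $C\otimes_R\hY$ is acyclic, and by symmetry so is $C\otimes_RY^-\nov t$. Therefore $C$ is $K$-finitely dominated. Its identity map is thus homotopic to a map with image in finitely many of the summands $C^{(n)}$. It follows that $C^{(n)}$ is contractible for all $n\ge n_0$, say.

Let $\kappa$ be the residue field of a maximal ideal of $K$, and let $E=\Kos(f;R)\otimes_K\kappa$. The ring $R\otimes_K\kappa$ is Noetherian. So $H_*(E)$ is a finitely generated graded module over $(R\otimes_K\kappa)/(f)$, a ring concentrated in degrees $\le0$. If $E$ is not acyclic, there is consequently a largest $n$ such that $E^{(n)}$ is not acyclic. In this degree, the factors with $I\ne\emptyset$ of the filtration of $C\otimes_K\kappa$ are acyclic. So $C^{(n)}\otimes_K\kappa$ is quasi-isomorphic to $E^{(n)}$, which forces $n<n_0$.

For $n\ge n_0$, then, the bounded complex $\Kos(f;R)^{(n)}$ of finitely generated projective $K$-modules is acyclic modulo every maximal ideal. By \textsc{Nakayama}'s lemma, applied to its lowest homology, it is acyclic. For large $n$ it coincides with $\Kos(f;A)^{(n)}$. We conclude that $\Kos(f;A)$ has finite type over~$K$.

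Finally, consider the graded $A$-modules $M$ which vanish in small degrees and for which $\Kos(f;M)$ has finite type over~$K$. This class contains $K$ and, as just shown, the finitely generated graded free modules. It is closed under kernels of surjections by Lemma~\ref{lem:type}(1). Its members are finitely generated, because $H_0\Kos(f;M)=M/MA_+$. Hence $K$ is of type $\FP$ over $A$. By symmetry $R$ is tame.
\end{proof}

The failure can occur already for a complex with two terms. Let $K$ be the ring of eventually constant sequences in a field $k$, let $e_i\in K$ be the idempotent supported at the $i$th place, and put
\[
 R=K[x]/(e_ix^i: i\ge1),\qquad\deg x=1 .
\]
The components $R_n\cong K/(e_1,\dots,e_n)$ are finitely generated projective, and $Y^+=R[x^{-1}]=k[x,x^{-1}]$ and $Y^-=0$ are end modules. For the complex $1-x\colon R\to R$, both complexes \eqref{eq:nov} are acyclic. But its homology in level $0$ is $K/(e_1,e_2,\dots)$, which is not finitely presented over~$K$. So the complex is not $K$-finitely dominated.

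\begin{thebibliography}{SGA6}

\bibitem[Bou89]{Bou89}
N.~Bourbaki.
\newblock {\em Commutative Algebra. Chapters 1--7}.
\newblock Springer, Berlin, 1989.

\bibitem[Bro87]{Bro87}
K.~S. Brown.
\newblock Finiteness properties of groups.
\newblock {\em J. Pure Appl. Algebra}, 44:45--75, 1987.

\bibitem[Efi17]{Efi17}
A.~I. Efimov.
\newblock Categorical formal punctured neighborhood of infinity, I.
\newblock arXiv:1711.00756.

\bibitem[Fis25]{Fis25}
S.~P. Fisher.
\newblock Novikov cohomology, finite domination, and cohomological dimension.
\newblock arXiv:2510.14796.

\bibitem[HK07]{HK07}
J.~A. Hillman and D.~H. Kochloukova.
\newblock Finiteness conditions and $\mathrm{PD}_r$-group covers of $\mathrm{PD}_n$-complexes.
\newblock {\em Math. Z.}, 256:45--56, 2007.

\bibitem[HQ14]{HQ14}
T.~H\"uttemann and D.~Quinn.
\newblock Finite domination and Novikov rings. Laurent polynomial rings in several variables.
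\newblock arXiv:1410.4352.

\bibitem[HS16]{HS17}
T.~H\"uttemann and L.~Steers.
\newblock Finite domination and Novikov homology over strongly $\bZ$-graded rings.
\newblock arXiv:1602.02573.

\bibitem[HS22]{HS22}
T.~H\"uttemann and L.~Steers.
\newblock Finite domination and Novikov homology over strongly $\bZ^2$-graded rings.
\newblock arXiv:2207.14629.

\bibitem[H\"ut18]{Hut18}
T.~H\"uttemann.
\newblock Non-commutative localisation and finite domination over strongly $\bZ$-graded rings.
\newblock arXiv:1809.07118.

\bibitem[LvO96]{LvO96}
H.~Li and F.~van Oystaeyen.
\newblock {\em Zariskian Filtrations}.
\newblock Kluwer, Dordrecht, 1996.

\bibitem[Ran85]{Ran85}
A.~Ranicki.
\newblock The algebraic theory of finiteness obstruction.
\newblock {\em Math. Scand.}, 57:105--126, 1985.

\bibitem[Ran95]{Ran95}
A.~Ranicki.
\newblock Finite domination and Novikov rings.
\newblock {\em Topology}, 34:619--632, 1995.

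\bibitem[Sch06]{Sch06}
D.~Sch\"utz.
\newblock Finite domination, Novikov homology and nonsingular closed 1-forms.
\newblock {\em Math. Z.}, 252:623--654, 2006.

\bibitem[SGA6]{SGA6}
P.~Berthelot, A.~Grothendieck and L.~Illusie.
\newblock {\em Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch}.
\newblock Lecture Notes in Mathematics 225. Springer, Berlin, 1971.

\end{thebibliography}
\end{document}
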